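\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{\sc Conjecture}
\newtheorem{pr}[thm]{\sc Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Orthogonal Bases That Admit Multiplier Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask which systems of orthogonal polynomials have a nontrivial multiplier sequence. If there is such a sequence of polynomial growth, we prove that the measure is a Hermite, Laguerre or Jacobi weight, or a Meixner--Pollaczek or continuous Hahn weight times a polynomial. All five families occur, and the polynomial factor cannot be omitted. Polynomial growth is automatic for measures in the Szeg\H{o} class and for measures with an infinite exponential moment. In particular, the Jacobi weights are the only measures in the Szeg\H{o} class that have a nontrivial multiplier sequence.
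\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a positive measure on $\R$ with infinite support and finite moments. Its monic orthogonal polynomials satisfy a recurrence
\[
xP_n=P_{n+1}+b_nP_n+a_n^2P_{n-1}\qquad(a_n>0).
\]
A real sequence $\{\gamma_n\}_{n=0}^\infty$ determines a linear operator on $\R[x]$ by $T[P_n]=\gamma_nP_n$. We call it a \emph{$\mu$-multiplier sequence} if $T$ preserves reality of zeros. It is \emph{trivial} if it has at most two nonzero terms or if $|\gamma_n|$ is constant. With $x^n$ in place of $P_n$ one obtains the classical multiplier sequences, which were described in 1914.

\begin{thm}[P\'olya--Schur \cite{PS}]\label{PS}
A nonnegative sequence is a classical multiplier sequence if and only if
\[
\Phi(z):=\sum_{n=0}^\infty\frac{\gamma_n}{n!}z^n=cz^me^{\sigma z}\prod_k\Big(1+\frac z{z_k}\Big),\qquad c,\sigma\ge0,\quad z_k>0,\quad\sum_k\frac1{z_k}<\infty .
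\]
Such a sequence has no zero between two nonzero terms, and $\gamma_n^2\ge\gamma_{n-1}\gamma_{n+1}$.
\end{thm}

The corresponding problem for other bases was posed by Bleecker and Csordas \cite[Problem 4.2]{BC}. Piotrowski \cite{P} solved it for the Hermite polynomials. Forg\'acs and Piotrowski \cite{FP} took up the generalized Laguerre polynomials, and Br\"and\'en and Ottergren \cite{BO} completed that case. Results for Legendre, Chebyshev and Jacobi polynomials can be found in \cite{BY,BDFU,CFP,FHMS,PSh}. These results concern a classical family chosen in advance. For a general basis one has the following necessary condition.

\begin{thm}[Piotrowski {\cite[Theorem 158]{P}}]\label{Pio}
A multiplier sequence for a basis $\{q_n\}$ with $\deg q_n=n$ is a classical multiplier sequence.
\end{thm}

Here we let the measure vary, and ask for which orthogonal polynomials there is a theory of multiplier sequences at all. We say that $\{\gamma_n\}$ has \emph{polynomial growth} if $\gamma_n=O(n^K)$ for some $K$.

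\begin{thm}\label{main}
Suppose that there is a nontrivial $\mu$-multiplier sequence of polynomial growth. Then, up to an affine change of variable and a constant factor, $\mu$ has one of the following densities:
\begin{enumerate}
\item $e^{-x^2}$ on $\R$ \emph{(Hermite)};
\item $x^\alpha e^{-x}$ on $(0,\infty)$, with $\alpha>-1$ \emph{(Laguerre)};
\item $(1-x)^\alpha(1+x)^\beta$ on $(-1,1)$, with $\alpha,\beta>-1$ \emph{(Jacobi)};
\item $q(x)e^{\theta x}|\Gamma(\lambda-ix)|^2$ on $\R$, with $\lambda>0$ and $|\theta|<\pi$ \emph{(Meixner--Pollaczek if $q=1$)};
\item $q(x)|\Gamma(\lambda_1-ix)\Gamma(\lambda_2-ix)|^2$ on $\R$, with $\Re\lambda_j>0$ \emph{(continuous Hahn if $q=1$)}.
\end{enumerate}
Here $q$ is a polynomial, positive on $\R$, such that the reciprocal of the density extends to an entire function. If the sequence is nonnegative, then $\gamma_n$ is a polynomial in $n$. The operator $T$ is then a differential operator of finite order in cases {\rm(1)--(3)}, and a difference operator of finite order with imaginary step in cases {\rm(4)} and {\rm(5)}.

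Conversely, such a sequence exists for each of the weights {\rm(1)--(5)} with $q=1$. It also exists for certain weights {\rm(4)} that are not affine images of these.
\end{thm}

For two large classes of measures no assumption on the sequence is needed.

\begin{thm}\label{auto}
Every $\mu$-multiplier sequence has polynomial growth in each of the following cases.
\begin{itemize}
\item[(a)] $a_n+|b_n|$ is not $o(n)$. This holds whenever $\int e^{c|x|}d\mu=\infty$ for some $c>0$.
\item[(b)] The convex hull of the support of $\mu$ is $[-1,1]$, and $\sum_{n\ge1}(|a_n-\frac12|+|b_n|)/n<\infty$.
\end{itemize}
\end{thm}

Recall that the Szeg\H{o} class consists of the measures on $[-1,1]$ with $\int\log\mu'(x)(1-x^2)^{-1/2}dx>-\infty$. For these, $\sum((a_n-\frac12)^2+b_n^2)<\infty$ (see \cite{KS}), so (b) holds. The Charlier, Meixner, continuous dual Hahn and Wilson polynomials satisfy (a), and their measures are not on the list in Theorem \ref{main} (see \cite[Chapter 9]{KLS}). We therefore obtain the following.

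\begin{cor}
A measure in the Szeg\H{o} class has a nontrivial multiplier sequence if and only if it is a Jacobi weight. A measure on a half-line with an infinite exponential moment has one if and only if it is an affine image of a Laguerre weight. Among the infinite families of the Askey scheme, exactly five have one: the Hermite, Laguerre, Jacobi, Meixner--Pollaczek and continuous Hahn polynomials.
\end{cor}

Two matters remain unsettled. We do not classify the measures outside the classes (a) and (b) that have multiplier sequences of faster than polynomial growth, and we do not determine exactly which polynomials $q$ occur.

Theorem \ref{main} is an analogue of Bochner's theorem \cite{Boch} in which preservation of real zeros replaces the hypothesis of a differential equation. Castillo and Shapiro \cite{CS} recently classified the orthogonal polynomials that are eigenfunctions of a differential operator of any finite order. Our operators are not assumed to have finite order, and in cases (4) and (5) they are not differential operators of finite order. Only Section \ref{diff} lies within the setting of \cite{CS}. There we give an independent argument, which also rules out the endpoint masses allowed in that classification.

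Our main tools are the next two theorems. Let $\HH$ be the open upper half-plane. A polynomial in two variables is \emph{stable} if it has no zeros in $\HH\times\HH$.

\begin{thm}[Borcea--Br\"and\'en {\cite[Theorems 2 and 5]{BB1}}]\label{BB}
A linear operator $T$ on $\R[x]$ of rank greater than two preserves reality of zeros if and only if $T[e^{-xw}]$ or $T[e^{xw}]$ is a locally uniform limit of real stable polynomials. In that case, for all large $n$, one of $T[(x+y)^n]$ and $T[(x-y)^n]$ is stable.
\end{thm}

\begin{thm}[{\cite{HV,LPR}; see \cite[Theorem 1.13 and its proof]{BB2}}]\label{HV}
A real stable polynomial of degree $n$ in $x,y$ can be written as $\pm\det(xA+yB+C)$, where $A,B,C$ are real symmetric $n\times n$ matrices and $A,B$ are positive semidefinite.
\end{thm}

We write $D=d/dx$, and $\bar R$ denotes the polynomial $R$ with conjugated coefficients. As is customary, the zero polynomial counts as having only real zeros.

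\section{Trivial, Linear, and Quadratic Sequences}

The zeros of $P_n$ and $P_{n+1}$ interlace, so a sequence supported on two consecutive indices is a multiplier sequence for every $\mu$. Nontrivial examples are known for the three classical families: $\{n\}$ for the Hermite and Laguerre weights \cite{P,FP}, and $\{n(n+\alpha+\beta+1)\}$ for the Jacobi weights \cite{BY}. The other two families are handled by a classical argument of Hermite--Biehler type. For a systematic study of the difference operators involved, see \cite{KTV}.

\begin{prop}\label{five}
Let $q=1$. Then $\{n\}$ is a multiplier sequence for the weight {\rm(4)}, and $\{n(n-1+2\Re(\lambda_1+\lambda_2))\}$ is a multiplier sequence for the weight {\rm(5)}.
\end{prop}

\begin{proof}
For a polynomial $R\ne0$ whose zeros lie in the open lower half-plane, put
\[
\mathcal H_R[f]=R(x)f(x+\tfrac i2)+\bar R(x)f(x-\tfrac i2).
\]
Let $f\ne0$ have only real zeros, and let $x\in\HH$. Then $|f(x+\frac i2)|\ge|f(x-\frac i2)|$ and $|R(x)|\ge|\bar R(x)|$. One of these inequalities is strict unless both $f$ and $R$ are constant. Hence $\mathcal H_R$ preserves reality of zeros, and so does
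\[
\mathcal H_{iR}\mathcal H_{-i}[f]=R(x)\big(f(x+i)-f(x)\big)+\bar R(x)\big(f(x-i)-f(x)\big).
\]
For $R=e^{i\theta/2}(\lambda-ix)$, this operator multiplies the $n$th Meixner--Pollaczek polynomial by $2n\cos(\theta/2)$. For $R=(\lambda_1-ix)(\lambda_2-ix)$, it multiplies the $n$th continuous Hahn polynomial by $n(n-1+2\Re(\lambda_1+\lambda_2))$. See \cite[Sections 9.4 and 9.7]{KLS}.
\end{proof}

\section{The weight $e^{\theta x}x(x^2+4)/\sinh\pi x$}

Put $\rho_0(x)=x(x^2+4)/\sinh\pi x$. The weight $e^{\theta x}\rho_0$ is of type (4), with $\lambda=1$ and $q$ a multiple of $x^2+4$. Its poles $\pm i,\pm3i,\pm4i,\dots$ are not equally spaced, so it is not a Meixner--Pollaczek weight. For $\theta\ne0$ it decays at different exponential rates at $\pm\infty$, so it is not a continuous Hahn weight. It is a continuous analogue of the Krall--Meixner weights of Dur\'an and de la Iglesia \cite{DI}.

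\begin{prop}\label{krall}
For all sufficiently small $|\theta|$, the weight $e^{\theta x}\rho_0$ has a multiplier sequence that is a cubic polynomial in $n$.
\end{prop}

\begin{proof}
Let $\epsilon=\sin(\theta/2)$, and define
\begin{align*}
U_3&=\tfrac18(1-ix)(3-ix)(5-ix),& U_2&=-\tfrac{3i\epsilon}4(1-ix)^2(4-ix),\\
U_1&=\tfrac38(1+4\epsilon^2)(3-ix)(1+x^2),& U_0&=-(\tfrac32\epsilon+\epsilon^3)x^3-(\tfrac92\epsilon+7\epsilon^3)x,
\end{align*}
and $U_{-k}=\bar U_k$. Set $T[f]=\sum_{|k|\le3}e^{ik\theta/2}U_k(x)f(x+ik)$. For $k=1,2,3$, the function $\bar U_k\rho_0$ is analytic in $0\le\Im x\le k$ and satisfies $(\bar U_k\rho_0)(x+ik)=U_k(x)\rho_0(x)$. Shifting the contour shows that $T$ is symmetric with respect to $e^{\theta x}\rho_0\,dx$.

With $v=w+\theta/2$ and $Y=3\cos v+(\sin v-\epsilon)x$, a comparison of the coefficients of $1,x,x^2,x^3$ gives
\begin{equation}\label{cubic}
F(x,w):=e^{-xw}T[e^{xw}]=Y^3-(9-4\sin^2v-4\epsilon\sin v-7\epsilon^2)Y+6(1-2\epsilon^2)\cos v .
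\end{equation}
Since $\sin v-\epsilon$ vanishes at $w=0$, the coefficient of $w^k$ in $F$ has degree at most $k$ in $x$. Thus $T$ does not raise degrees. Being symmetric, it is diagonal in the basis $\{P_n\}$. Its eigenvalues form a cubic in $n$ with leading coefficient $\cos^3(\theta/2)$.

We claim that $F\ne0$ when $x\in\HH$ and $w\in-\HH$. For $\epsilon=0$ and real $v$, the cubic \eqref{cubic} has three distinct real zeros $Y_j$, because $(5+4\cos^2v)^3>243\cos^2v$. By compactness this persists for small $\epsilon$. Where $\sin v=\epsilon$, the number $\cos v$ is close to $\pm1$ and the cubic is close to $Y^3-9Y\pm6$, whose zeros satisfy $\pm Y<3$. So the zeros
\[
x_j(v)=\frac{Y_j-3\cos v}{\sin v-\epsilon}
\]
of $F$ are real for real $v$, apart from simple poles with negative residues. The function $\max_j\Im x_j(v)$ is subharmonic and periodic in $-\HH$. Its upper limit at each real point is at most $0$. As $\Im v\to-\infty$ it tends to $-1$, since the $x_j$ tend to the zeros of $U_3$. The maximum principle proves the claim.

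Now replace $e^{iw}$ in $F$ by $\big(\frac{2n+iw}{2n-iw}\big)^n$, and multiply by $(1+w^2/4n^2)^{3n}$. We obtain real polynomials $\tilde F_n\to F$ with no zeros in $\HH\times(-\HH)$; at $w=-2in$ this is because $U_3$ has no zeros in $\HH$. The stable polynomials $(1-xw/n)^n\tilde F_n(x,-w)$ converge to $T[e^{-xw}]$, and Theorem \ref{BB} applies.
\end{proof}

\section{Properties of $\mu$-multiplier sequences}

If $\{\gamma_n\}$ is a nontrivial $\mu$-multiplier sequence, then so is $\{\gamma_n^2\}$, whose operator is $T^2$. In proving Theorems \ref{main} and \ref{auto} we may therefore assume, as we do from now on, that $\{\gamma_n\}$ is \emph{nonnegative and nontrivial}.

\subsection{Monotonicity}
Let $t_n$ be the mean of the zeros of $P_n$, and let $V_n$ be the sum of their squared distances from $t_n$. The zeros are the eigenvalues of the truncated Jacobi matrix, so
\begin{equation}\label{V}
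t_n=\frac1n\sum_{k<n}b_k,\qquad V_{n+1}-V_n=2a_n^2+\frac n{n+1}(b_n-t_n)^2 .
\end{equation}
Since $(x-t_n)^n=P_n+\frac12V_nP_{n-2}+\cdots$, we have
\begin{equation}\label{center}
T[(x-t_n)^n]=\gamma_n(x-t_n)^n-\tfrac12(\gamma_n-\gamma_{n-2})V_n(x-t_n)^{n-2}+\cdots .
\end{equation}
The following lemma extends to all measures two facts proved for Laguerre bases in \cite[Section 4]{FP}. The proof follows the same lines.

\begin{lem}\label{mono}
The sequence $\{\gamma_n\}$ is nondecreasing and unbounded, and $\gamma_{n+1}/\gamma_n\to\sigma\ge1$, where $\sigma$ is as in Theorem \ref{PS}.
\end{lem}

\begin{proof}
By Theorems \ref{Pio} and \ref{PS}, the nonzero terms occupy an interval of at least three integers. Suppose that $\gamma_n=0$ for some $n$ to the right of this interval. If $\deg g<n$, then $P_n+\epsilon g$ has only real zeros for small $\epsilon$, and hence so does $T[g]$. But these $T[g]$ form a space of dimension at least three, which contains a nonzero polynomial vanishing at $i$. This contradiction shows that $\gamma_n>0$ for all large $n$.

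The polynomial \eqref{center} has only real zeros, so $\gamma_{n-2}\le\gamma_n$ for large $n$. The ratios $\gamma_{n+1}/\gamma_n$ are nonincreasing, so they and their limit are at least $1$. This limit is the exponential type $\sigma$ of $\Phi$. It follows that
\begin{equation}\label{phi}
\varphi(z):=e^{-z}\Phi(z)=\sum_j\varphi_j\frac{z^j}{j!}\quad\text{has}\quad\varphi_j\ge0,\qquad\text{and}\qquad\gamma_n=\sum_j\binom nj\varphi_j .
\end{equation}
A nonconstant sequence of this form is unbounded.
\end{proof}

\subsection{A determinantal formula}
Write $T=\sum_kQ_k(x)D^k$. Then $\deg Q_k\le k$, and the coefficient of $x^k$ in $Q_k$ is $\varphi_k/k!$. By Theorem \ref{BB}, the \emph{symbol}
\[
F(x,w)=e^{-xw}T[e^{xw}]=\sum_kQ_k(x)w^k
\]
is entire. We also set
\[
G_n(x,u)=\sum_{k\le n}\frac{n!}{(n-k)!}Q_k(x)u^{n-k},
\]
so that $T[(x+y)^n]=G_n(x,x+y)$ and $\partial_uG_n=nG_{n-1}$. In what follows $n$ is large, and we omit the index $n$ from matrices when no confusion can result.

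\begin{lem}\label{det}
There are real symmetric $n\times n$ matrices $A_n,B_n,C_n$ with $A+B=I$ and $0\le B\le\sigma^{-1}I$ such that
\[
G_n(x,u)=\gamma_n\det(xA+uB-C).
\]
The symbol $F$ has no zeros in $\HH\times(-\HH)$. For every real $x$, the function $F(x,\cdot)$ is not identically zero and belongs to the Laguerre--P\'olya class.
\end{lem}

\begin{proof}
The top-degree part of $T[(x\pm y)^n]$ is $\sum_k\binom nk\gamma_kx^k(\pm y)^{n-k}$. The top-degree part of a real stable polynomial is stable, so its nonzero coefficients have one sign. Hence it is $T[(x+y)^n]$ that is stable in Theorem \ref{BB}. Its coefficient of $x^n$ is $\gamma_n>0$. By Theorem \ref{HV} and a congruence, it equals $\gamma_n\det(xI+yB-C)$ with $B\ge0$. Put $A=I-B$ and $u=x+y$.

Write $e^{-z}\Phi(z/\sigma)=\sum_j\psi_jz^j/j!$. Then $\psi_j\ge0$, and
\begin{equation}\label{top}
\gamma_n\det(xI+yB)=\sum_j\binom nj\psi_j(\sigma x)^j(\sigma x+y)^{n-j}.
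\end{equation}
This does not vanish for $y=1$ and $x<-1/\sigma$. Thus $B\le\sigma^{-1}I$, and in particular $A\ge0$.

It follows that $G_n$ is stable. By dominated convergence,
\begin{equation}\label{Fn}
F_n(x,w):=(w/n)^nG_n(x,n/w)\longrightarrow F(x,w)
\end{equation}
locally uniformly. Hurwitz's theorem shows that $F\ne0$ in $\HH\times(-\HH)$. For real $x$, the function $F(x,\cdot)$ is a limit of polynomials with only real zeros. If it vanished identically, then $P_n(x)=0$ for all large $n$, which is impossible.
\end{proof}

We shall need the first two moments of these matrices. Put
\[
\epsilon_n=1-\frac{\gamma_{n-1}}{\gamma_n},\qquad d_n=n\epsilon_n,\qquad
\beta_n=1-\frac{\gamma_{n-2}}{\gamma_n}=\epsilon_n+\epsilon_{n-1}-\epsilon_n\epsilon_{n-1},
\]
and $C_n(t)=C_n-tA_n$. The coefficient of $x^{n-1}y$ in $T[(x+y)^n]$ gives $\tr A=d_n$ and $\tr B=n-d_n\sim n/\sigma$. Since $T[(x-t)^n]=\gamma_n\det((x-t)I-C(t))$, formula \eqref{center} gives
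\begin{equation}\label{S}
\tr C_n(t_n)=0,\qquad S_n:=\tr C_n(t_n)^2=\beta_nV_n .
\end{equation}
The relation $\partial_uG_n=nG_{n-1}$ says that
\[
nT[(x-t)^{n-1}]=T[(x-t)^n]\,\tr\big(B((x-t)I-C(t))^{-1}\big).
\]
Take logarithms and expand in powers of $1/(x-t)$. With $m_j=\tr(B_nC_n(t)^j)/\tr B_n$, we find
\begin{equation}\label{rec}
\tr C_{n-1}(t)=\tr C_n(t)-m_1,\qquad \tr C_{n-1}(t)^2=\tr C_n(t)^2-2m_2+m_1^2 .
\end{equation}
The coefficient of $t$ in the first identity is
\begin{equation}\label{dn}
d_n-d_{n-1}=\frac{\tr(AB)}{\tr B}=\frac{d_n-\tr A^2}{n-d_n}\ge0 .
\end{equation}
Thus $d_n$ is eventually nondecreasing, and $d_n=(1+O(1/n))d_{n-1}$. It is eventually positive, because $\{\gamma_n\}$ is unbounded. If $d_n$ is bounded, then $\{\gamma_n\}$ has polynomial growth.

\subsection{Growth of the recurrence coefficients}

\begin{prop}\label{growth}
We have $a_n+|b_n|=O(n/\sqrt{d_n})$.
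\end{prop}

\begin{proof}
Let $\|\cdot\|$ be the Hilbert--Schmidt norm, so that $\|A\|^2\le d_n$. Put $K=A+nB=nI-(n-1)A$ and $X=K^{-1/2}CK^{-1/2}$. Then $F_n(1/w,w)$ is a constant multiple of $\det(I-wX)$. By \eqref{Fn} and the maximum principle, these polynomials converge on $|w|\le1$ to $F(1/w,w)$, whose value at $w=0$ is $\varphi(1)>0$. Hence $\tr X$ and $\|X\|$ are bounded. Since $0<K\le nI$,
\[
\|C\|=O(n),\qquad \tr C=n\tr X-(n-1)\tr(AX)=O(n\sqrt{d_n}).
\]
Now \eqref{S} and the inequality $\beta_n\ge d_n/n$ give
\begin{equation}\label{bounds}
t_n=\frac{\tr C}{d_n}=O\Big(\frac n{\sqrt{d_n}}\Big),\qquad S_n=O(n^2),\qquad V_n=O\Big(\frac{n^3}{d_n}\Big).
\end{equation}

Next we bound the increments of $V_n$. Take $t=t_n$ in \eqref{rec}. Then $m_2=O(S_n/n)$ and
\[
m_1=-\frac{\tr(AC(t_n))}{\tr B}=O\Big(\frac{\sqrt{d_nS_n}}n\Big).
\]
The first identity in \eqref{rec} reads $(t_n-t_{n-1})d_{n-1}=m_1$. Therefore
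\[
\|C_{n-1}(t_n)-C_{n-1}(t_{n-1})\|\le|m_1|/\sqrt{d_{n-1}}=O(\sqrt{S_n}/n).
\]
The second identity gives $\|C_{n-1}(t_n)\|^2\ge(1-O(1/n))S_n$. Together these show that $S_{n-1}\ge(1-O(1/n))S_n$.

By \eqref{dn} we have $\epsilon_n\ge(1-1/n)\epsilon_{n-1}$. The function $a+b-ab$ increases in each variable on $[0,1]^2$, so $\beta_n\ge(1-O(1/n))\beta_{n-1}$. Thus $V_n\le(1+O(1/n))V_{n-1}$, and \eqref{bounds} gives $V_{n+1}-V_n=O(n^2/d_n)$. The proposition follows from \eqref{V} and the bound on $t_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}(a)]
If $\{\gamma_n\}$ does not have polynomial growth, then $d_n\to\infty$, and so $a_n+|b_n|=o(n)$. Counting paths in the Jacobi matrix gives
\begin{equation}\label{mom}
\int x^{2k}d\mu\le\mu(\R)\Big(3\max_{j\le k}(a_j+|b_j|)\Big)^{2k},
\end{equation}
where $a_0=0$. Hence all exponential moments of $\mu$ are finite in this case.
\end{proof}

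\section{Sequences of polynomial growth}

In this section $\{\gamma_n\}$ has polynomial growth. Then $\sigma=1$. By \eqref{phi}, $\varphi$ is a polynomial of some degree $d\ge1$, and $\gamma_n$ is a polynomial of degree $d$ in $n$. By \eqref{top}, the matrix $A_n$ has rank $d$. So $G_n$ has degree at most $d$ in $x$, and $\deg Q_k\le d$ for all $k$. Thus
\[
F(x,w)=\sum_{j=0}^df_j(w)x^j,
\]
where the $f_j$ are entire and $f_d$ has a zero of order exactly $d$ at the origin.

By Proposition \ref{growth} and \eqref{mom}, the integral $M(s)=\int e^{sx}d\mu$ converges near $s=0$. Let $s_-<\Re s<s_+$ be its maximal strip of convergence. The operator $T$ is symmetric with respect to $\mu$. Multiply the identity $\int T[x^k]x^l\,d\mu=\int x^kT[x^l]\,d\mu$ by $w^k(s-w)^l/(k!\,l!)$ and sum over $k$ and $l$. The result is
\begin{equation}\label{sym}
\sum_{j=0}^df_j(w)M^{(j)}(s)=\sum_{j=0}^df_j(s-w)M^{(j)}(s).
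\end{equation}
This holds first as an identity of power series, and then for all $w$ and all $s$ in the strip.

\subsection{The form of the symbol}

\begin{lem}\label{exp}
There are a finite set $\Omega=-\Omega\subset i\R$ and nonzero polynomials $F_t$, with $F_{-t}=\bar F_t$, such that $F(x,w)=\sum_{t\in\Omega}F_t(x,w)e^{tw}$. For each $t\in\Omega$,
\begin{equation}\label{symt}
\int F_t(x,w)e^{sx}d\mu=e^{-ts}\int F_{-t}(x,s-w)e^{sx}d\mu .
\end{equation}
\end{lem}

\begin{proof}
Put $g_j(w)=f_j(-w)$, and expand \eqref{sym} in powers of $s$. We obtain a system of differential equations with constant coefficients,
\[
\mathcal N(\partial_w)(f_0,\dots,f_d,g_0,\dots,g_d)^{\top}=0 .
\]
The $2d+2$ columns of the polynomial matrix $\mathcal N(t)$ are the sequences of Taylor coefficients of $M^{(j)}(s)$ and of $-e^{-ts}M^{(j)}(s)$.

We claim that these columns are independent for some $t$. The functions $M,\dots,M^{(d)}$ are independent, because $\mu$ has infinite support. Let $\mathcal M$ be their span. If the claim fails, then for every $t$ there are nonzero $u,v\in\mathcal M$ with $u=e^{-ts}v$, and so
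\[
t\,uv=uv'-u'v .
\]
This equation is homogeneous in $u$ and in $v$, so we may normalize both to lie on the unit sphere of $\mathcal M$. Divide by $t$ and let $t\to\infty$ along a suitable sequence. We obtain nonzero analytic functions $u,v$ with $uv=0$, which is absurd.

Hence some maximal minor $\Delta(t)$ of $\mathcal N(t)$ is a nonzero polynomial. Cramer's rule gives $\Delta(\partial_w)f_j=0$. So $F$ is an exponential polynomial in $w$, with some finite set of exponents $\Omega$. Comparing the coefficients of $e^{tw}$ in \eqref{sym} gives \eqref{symt}, and shows that $\Omega=-\Omega$.

Choose a real $x_0$ at which no $F_t(x_0,\cdot)$ vanishes identically. By Lemma \ref{det}, the logarithmic derivative of $F(x_0,\cdot)$ is analytic in $-\HH$ and has nonnegative imaginary part there. Along all but finitely many rays in $-\HH$, it tends to the $t\in\Omega$ that maximizes $\Re(tw)$. By Lindel\"of's theorem these limits coincide. Taking rays close to the positive and to the negative real axis, we see that $\Re t$ is constant on $\Omega$. Thus $\Omega\subset i\R$. Finally, $F_{-t}=\bar F_t$ because $F$ is real.
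\end{proof}

\subsection{Differential operators}\label{diff}
Suppose that $\Omega=\{0\}$, so that $T=\sum_{k=0}^NQ_kD^k$ with $Q_N\ne0$ and $N\ge d$. Let $T^*=\sum_k(-D)^kQ_k$ be the formal adjoint. For imaginary $s$ and $w$, Fourier inversion turns \eqref{sym} into the identity of distributions
\begin{equation}\label{adj}
T^*[g\mu]=T[g]\,\mu
\end{equation}
for $g=e^{xw}$. Comparing powers of $w$ extends it to all smooth $g$. The coefficients of $g^{(N)}$ and $g^{(N-1)}$ show that $N$ is even and that $N(Q_N\mu)'=2Q_{N-1}\mu$.

By Lemma \ref{det} and Hurwitz's theorem, $Q_N$ has only real zeros; call the distinct ones $\xi_i$. The zeros $w_k(x)$ of $F(x,\cdot)$ are real for real $x$, and have nonnegative imaginary part for $x\in\HH$. The same is true of their sum $-Q_{N-1}/Q_N$. This rational function therefore has simple poles and grows at most linearly, with nonnegative slope. Consequently, on each component of $\R\setminus\{\xi_i\}$, the measure $\mu$ has a density
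\begin{equation}\label{dens}
\rho(x)=\kappa\,e^{-cx^2/2+bx}\prod_i|x-\xi_i|^{p_i},\qquad c\ge0 .
\end{equation}
Only the constant $\kappa\ge0$ depends on the component. In particular, every atom of $\mu$ is one of the $\xi_i$, and so is every finite endpoint of the convex hull of its support.

\begin{lem}\label{edge}
The measure $\mu$ has no atoms. A finite endpoint of the convex hull of its support is a zero of $Q_N$ of multiplicity at least $N/2$.
\end{lem}

\begin{proof}
Let $0$ be a zero of $Q_N$ of multiplicity $m$. The Puiseux expansions of the $w_k$ at $0$ are real for real $x$ of both signs, so they are Laurent series. Their poles are simple, since $\Im w_k\ge0$ in $\HH$. As $F=Q_N\prod_k(w-w_k)$ and $F(0,\cdot)\not\equiv0$, exactly $m$ of them have a pole. Hence, as $\epsilon\to0$,
\[
\epsilon^{N-m}F(\epsilon x,w/\epsilon)\longrightarrow\text{const}\cdot w^{N-m}\prod_{k=1}^m(xw+r_k),\qquad r_k\ne0,
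\]
with a nonzero constant. The limit is the symbol of an operator $T_0=E(xD)D^{N-m}$, where $\deg E=m$ and $E(0)\ne0$. If $m=N$, then $x^k$ divides $Q_k$ for every $k$. In that case $T$ is diagonal on the monomials and $P_n=x^n$ for large $n$, which is false. So $m<N$.

Suppose that $0$ is an atom or an endpoint. Suitably normalized dilations of $\mu$ about $0$ converge vaguely to a measure $\mu_0$. It is $\delta_0$ if there is an atom. Otherwise it is $|x|^pdx$ on one side of $0$, with $p>-1$. Identity \eqref{adj} passes to the limit. For $0\le j<N-m$ we have $T_0[x^j]=0$, and therefore
\[
D^{N-m}E(-xD-1)[x^j\mu_0]=0 .
\]
If $\mu_0=\delta_0$, the case $j=0$ reads $E(0)\delta_0^{(N-m)}=0$, a contradiction. Otherwise $x^j\mu_0$ is homogeneous of degree $p+j$ and is not a polynomial, so $E(-p-j-1)=0$. Thus $E$ has $N-m$ distinct zeros, and $m\ge N-m$.
\end{proof}

\begin{prop}\label{classical}
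If $\Omega=\{0\}$, then $\mu$ is a Hermite, Laguerre or Jacobi weight, up to an affine change of variable and a constant factor.
\end{prop}

\begin{proof}
Suppose that the support is bounded. Since $\deg Q_N\le N$, Lemma \ref{edge} shows that $Q_N$ has degree $N$ and vanishes only at the two endpoints. Then $Q_{N-1}/Q_N=O(1/x)$, so $b=c=0$ in \eqref{dens}. This is a Jacobi weight.

Now let the support be unbounded. On some half-line $\rho>0$, and there \eqref{adj} says that $T^*=\rho T\rho^{-1}$. This is an identity between operators with rational coefficients, in which
\[
\rho D\rho^{-1}=D+cx-b+O(1/x).
\]

Assume that $c>0$. Let $F^\circ$ be the homogeneous part of $F$ of highest total degree $L$. Since $F$ contains the monomial $x^dw^d$, we have $L\ge2d$. The terms of total degree $L$ in our identity give $F^\circ(x,-w)=F^\circ(x,w+cx)$. As $F^\circ$ has degree at most $d$ in $x$, it is divisible by $w^{L-d}$, and hence also by $(cx-w)^{L-d}$. Therefore $L=2d$, and $F^\circ$ is a multiple of $w^d(cx-w)^d$. So $N=2d$, the coefficient $Q_N$ is constant, and \eqref{dens} is a Gaussian on $\R$.

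Assume finally that $c=0$. Because all moments are finite, $b\ne0$ and the support has a finite endpoint. The terms of degree $d$ in $x$ give $f_d(-w)=f_d(w-b)$. So the polynomial $f_d$ vanishes to order $d$ at both $0$ and $-b$, whence $N\ge2d$. Since $\deg Q_N\le d$, Lemma \ref{edge} shows that the endpoint is the only zero of $Q_N$. Thus \eqref{dens} is a Laguerre weight.
\end{proof}

\subsection{Difference operators}
Suppose now that $\Omega\ne\{0\}$, and let $ih$ be the element of $\Omega$ with largest imaginary part. Write $F_t=R_t(x)w^{e_t}+R^1_t(x)w^{e_t-1}+\cdots$ with $R_t\ne0$. The leading coefficient of \eqref{symt} is
\begin{equation}\label{lead}
\int R_te^{sx}d\mu=\pm e^{-ts}\int\bar R_te^{sx}d\mu .
\end{equation}

\begin{lem}\label{gamma}
Let $\eta=h/d$. The numbers $s_\pm$ are finite, $s_+-s_-=2\pi/\eta$, and $f_d$ is a constant multiple of
\begin{equation}\label{fd}
\big(\cos(\eta w-\eta s_+/2)-\cos(\eta s_+/2)\big)^d .
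\end{equation}
For some real $\theta$ and some $c_k$ with $\Re c_k>0$, the density of $\mu$ is a constant multiple of
\[
\rho(x)=e^{\theta x}\prod_{k=1}^d\Gamma(c_k-ix/h)\,\Gamma(\bar c_k+ix/h).
\]
\end{lem}

\begin{proof}
Let $w\to-i\infty$ in $F$. By Lemma \ref{det} and Hurwitz's theorem, $R_{ih}$ has no zeros in $\HH$. Write $R_{ih}=ZR$, where $Z$ is monic with only real zeros and
\[
R(x)=\kappa\prod_{k=1}^r(c_k-ix/h),\qquad\Re c_k>0,\quad r\le d .
\]
The real signed measure $\nu=Z\mu$ is not zero.

Fix $\tau\in(s_-,s_+)$, and put $\chi(\xi)=\int e^{(\tau+i\xi)x}d\nu$. This function and all its derivatives are bounded on $\R$. By \eqref{lead},
\begin{equation}\label{ode}
R(-i\partial_\xi)\chi=\pm e^{-ih\tau}e^{h\xi}\,\bar R(-i\partial_\xi)\chi .
\end{equation}
Hence $\bar R(-i\partial_\xi)\chi=O(e^{-h\xi})$. The zeros of $\bar R$ lie in $\HH$, so all solutions of the homogeneous equation decay exponentially as $\xi\to+\infty$. By variation of constants, so do $\chi,\dots,\chi^{(r)}$. Since $\chi(-\xi)=\overline{\chi(\xi)}$, they also decay exponentially as $\xi\to-\infty$. Using \eqref{ode} again, we get $\bar R(-i\partial_\xi)\chi=O(e^{-(h+\delta)\xi})$ as $\xi\to+\infty$, for some $\delta>0$.

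By Fourier inversion, $\nu$ has a density $\rho_1$, and $U=\bar R\rho_1$ is analytic in a neighborhood of the strip $0\le\Im x\le h$. In that strip $U=O(e^{-\tau\Re x})$ for each $\tau\in(s_-,s_+)$. Moreover $U(x+ih)=\pm R(x)\rho_1(x)$ for real $x$.

Let $W(x)=\prod_{k\le r}\Gamma(c_k-ix/h)\Gamma(\bar c_k+ix/h)$. The function $\bar RW$ is analytic and has no zeros in the closed strip, and $(\bar RW)(x+ih)=(\bar\kappa/\kappa)R(x)W(x)$. So $\Pi=U/(\bar RW)$ is multiplied by a unimodular constant under $x\mapsto x+ih$. It is therefore entire, with a Fourier expansion
\[
\Pi(x)=\sum_j\pi_je^{\theta_jx},\qquad\theta_j=\theta_0+2\pi j/h\in\R .
\]
By Stirling's formula, $|\bar RW|=e^{-\pi r|x|/h}|x|^{O(1)}$ as $x\to\infty$ in the strip. Estimate $\pi_j$ by integrating over a vertical segment, and let $\Re x\to\pm\infty$. We find that $\pi_j\ne0$ implies
\begin{equation}\label{range}
-s_--\pi r/h\le\theta_j\le-s_++\pi r/h .
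\end{equation}
Since $\Pi\not\equiv0$, the numbers $s_\pm$ are finite, and $\omega:=s_+-s_-\le2\pi r/h$.

As $\mu$ is positive, $M$ is singular at $s_+$ and at $s_-$. For fixed $w$, identity \eqref{sym} is a linear differential equation for $M$ with entire coefficients. Its leading coefficient $f_d(w)-f_d(s-w)$ must vanish at both singular points. Hence
\[
f_d(w)=f_d(s_+-w)=f_d(s_--w)\qquad\text{for all }w .
\]
So $f_d$ has period $\omega$, and it has zeros of order $d$ at $0$ and at $s_+\in(0,\omega)$. By Lemma \ref{exp} it is a trigonometric polynomial of degree at most $h\omega/2\pi\le r\le d$. But it has at least $2d$ zeros in a period, so its degree is at least $d$. Equality therefore holds throughout. This gives $\omega=2\pi/\eta$ and \eqref{fd}. It also gives $r=d$, so that $Z=1$. Finally, \eqref{range} now allows only one exponent $\theta_j$.
\end{proof}

\begin{prop}\label{difference}
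If $\Omega\ne\{0\}$, then $T=\sum_{|k|\le d}U_k(x)e^{ik\eta D}$ with polynomials $U_k$. Up to an affine change of variable and a constant factor, $\mu$ is of type {\rm(4)} or {\rm(5)} in Theorem \ref{main}.
\end{prop}

\begin{proof}
The Fourier transform of any polynomial multiple of $\rho$ or $\rho'$ decays exponentially. So Fourier inversion in \eqref{lead} gives the identity of meromorphic functions
\[
R_t(x)\rho(x)=\pm(\bar R_t\rho)(x+t)\qquad(t\in\Omega).
\]
Thus $\Omega$ lies in the group $\Lambda$ of those $t\in i\R$ for which $\rho(x+t)/\rho(x)$ is rational. If $e_t\ge1$, the next coefficient of \eqref{symt} gives in the same way
\[
(R_t^1\rho)(x)-e_t(R_t\rho)'(x)=\pm(\bar R^1_t\rho)(x+t).
\]
Then $\rho'/\rho$ is rational, which is false because $\rho$ has infinitely many poles. Hence $F_t=R_t$ for all $t$.

We count poles with multiplicity. The number of poles of $\rho$ with $-y<\Im x<0$ is asymptotic to $y/\eta$. Suppose that $i\ell\eta\in\Lambda$ with $\ell>0$. Then, up to a finite set, the poles in $-\HH$ form finitely many arithmetic progressions with difference $-i\ell\eta$. By the count just made, there are exactly $\ell$ of these progressions. So $\ell$ is an integer and $\Omega\subset i\eta\mathbb Z$. This proves the first assertion.

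Every exponent that occurs in \eqref{fd} belongs to $\Omega$. If $\cos(\eta s_+/2)\ne0$, then $id\eta$ and $i(d-1)\eta$ both occur, and we may take $\ell=1$. Otherwise $id\eta$ and $i(d-2)\eta$ both occur, and we may take $\ell=2$. In the latter case $s_+=\pi/\eta=-s_-$.

Rescale $x$ so that $\ell\eta=1$, and hence $d=\ell h$. By the formula for $\rho$, the order of a pole $x_0\in-\HH$ is at most the order of $x_0-idk$ for every integer $k\ge0$. Extend each of the $\ell$ progressions upward as far as it remains in $-\HH$. We obtain progressions $\{-i(\lambda_j+k)\}_{k\ge0}$ with $\Re\lambda_j>0$. They contain all the poles in $-\HH$, with multiplicity, and only finitely many further points. Therefore
\[
\rho(x)\Big/\prod_{j=1}^\ell\Gamma(\lambda_j-ix)\Gamma(\bar\lambda_j+ix)
\]
is entire and has finitely many zeros. It is a quotient of entire functions of order one, and it is positive on $\R$. So it equals $q(x)e^{\theta x}$, with $q$ a positive polynomial and $\theta$ real. Stirling's formula gives $s_\pm=\pm\pi\ell-\theta$. For $\ell=1$ we get $|\theta|<\pi$, and a translation makes $\lambda_1$ real. For $\ell=2$ we get $\theta=0$. In both cases $1/\rho$ is entire, by Lemma \ref{gamma}.
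\end{proof}

Propositions \ref{classical} and \ref{difference} prove the direct part of Theorem \ref{main}. The converse part was established in Section 2 and Proposition \ref{krall}.

\section{Measures on an interval}

It remains to prove Theorem \ref{auto}(b). We return to an arbitrary nonnegative nontrivial $\mu$-multiplier sequence.

\begin{lem}\label{hull}
If the convex hull of the support of $\mu$ is $[-1,1]$, then $-A_n\le C_n\le A_n$.
\end{lem}

\begin{proof}
Interpolating a smooth function $f$ at the zeros of $P_j$ shows that $\int fP_j\,d\mu$ is a positive multiple of a value of $f^{(j)}$ on $[-1,1]$. Hence $(x+1)^n$ has nonnegative coefficients in the basis $\{P_j\}$. Also $P_j(x)>0$ for $x\ge1$. It follows that $G_n(x,x+1)=T[(x+1)^n]>0$ for $x\ge1$.

Fix $m$ with $\gamma_m>0$. Expand $e^{(x+1)w}$ in powers of $x+1$, and keep only the component along $P_m$ of each power. For $w>0$ this gives
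\[
e^wF(1,w)\ge\text{const}\cdot\int e^{xw}P_m\,d\mu>0,
\]
with a positive constant. The integral is $e^{(1-o(1))w}$ as $w\to\infty$. So the Laguerre--P\'olya function $F(1,\cdot)$ has the form
\[
\kappa w^re^{-cw^2+bw}\prod_k(1+w/w_k)e^{-w/w_k},\qquad\kappa>0,\quad c\ge0,\quad w_k>0,
\]
and $\liminf_{w\to\infty}w^{-1}\log F(1,w)\ge0$. This forces $c=0$ and $b\ge\sum_k1/w_k$. Therefore every $Q_k(1)$ is nonnegative, and $G_n(1,u)>0$ for $u>0$.

The matrix $xA+uB-C$ is positive definite at $(x,x+1)$ for large $x$. We have shown that it stays nonsingular as we move along this line to $(1,2)$, and then along $x=1$ toward $(1,0)$. Thus $A-C\ge0$. Reflecting $\mu$ in the origin replaces $C$ by $-C$, and gives $A+C\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}(b)]
Put $\delta_n=n^{-1}\big(1+\sum_{k\le n}(|a_k-\frac12|+|b_k|)\big)$. The hypothesis gives $\delta_n\to0$ and $\sum\delta_n/n<\infty$. The coefficients $a_k$ and $b_k$ are bounded, so \eqref{V} gives
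\[
t_n=O(\delta_n),\qquad V_n=\tfrac n2(1+O(\delta_n)).
\]

We first show that $\sigma=1$. Otherwise $\beta_n\to\beta:=1-\sigma^{-2}>0$. By Lemma \ref{hull}, the eigenvalues of $C$ lie in $[-1,1]$. By \eqref{S},
\[
\tr C_n=o(n),\qquad\tr C_n^2\sim\beta n/2 .
\]
The matrix $\sigma^{-1}I-B$ is positive semidefinite and has trace $o(n)$. So for $t=0$ in \eqref{rec} we have $m_1\to0$ and $m_2\to\beta/2$. Then $\tr C_n^2-\tr C_{n-1}^2\to\beta$, which contradicts $\tr C_n^2\sim\beta n/2$. Hence $\sigma=1$ and $\epsilon_n\to0$.

By Lemma \ref{hull}, $\tr((A-C)(A+C))\ge0$, that is, $\|C\|\le\|A\|$. Therefore
\[
\beta_nV_n=\|C-t_nA\|^2\le(1+|t_n|)^2\tr A^2 .
\]
Put $\Delta_n=d_n-d_{n-1}$. By \eqref{dn} and the definition of $\beta_n$,
\[
\tr A^2=d_n-n(1-\epsilon_n)\Delta_n,\qquad n\beta_n\ge d_n+(d_n-\Delta_n)(1-\epsilon_n).
\]
Substituting these, we obtain
\[
(n-\tfrac12)(1-\epsilon_n)\Delta_n\le\tfrac12\epsilon_nd_n+O(\delta_nd_n).
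\]
Since $\epsilon_n=d_n/n$ and $d_{n-1}\sim d_n$, this implies
\[
\frac1{d_{n-1}}-\frac1{d_n}=O\Big(\frac1{n^2}+\frac{\delta_n}{nd_n}\Big).
\]
Suppose that $d_n\to\infty$. Summing over $n>N$ gives $1/d_N\le O(1/N)+o(1/d_N)$. Then $\epsilon_N=d_N/N$ is bounded away from zero, a contradiction. So $d_n$ is bounded, and $\{\gamma_n\}$ has polynomial growth.
\end{proof}

\section{Open questions}

The Hermite basis has multiplier sequences of faster than polynomial growth, such as $\{2^n\}$ \cite{P}. Theorem \ref{auto} excludes such sequences for many measures. It does not cover, for example, the weight $e^{-x^4}$, for which we have excluded only the nontrivial sequences of polynomial growth. We expect the following, but have not proved it.

\begin{conj}
If some $\mu$-multiplier sequence does not have polynomial growth, then $\mu$ is Gaussian.
\end{conj}

This would remove the growth hypothesis from the list of measures in Theorem \ref{main}. Within that list, Proposition \ref{krall} shows that the polynomial $q$ is needed, but gives only a small family of examples.

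\begin{pr}
Determine which polynomials $q$ occur in cases (4) and (5) of Theorem \ref{main}. For the Meixner--Pollaczek and continuous Hahn bases, find a description of all multiplier sequences as explicit as the one in \cite{BO}.
\end{pr}

\end{document}
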